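\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title[Jumping numbers in positive characteristic]{Jumping numbers of hyperplane arrangements are not combinatorial in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Budur and Saito, the jumping numbers of the multiplier ideals of a complex hyperplane arrangement are determined by its intersection lattice. We show that this is false in every positive characteristic, even within a one-parameter family of reduced arrangements. In fact, every linear system with assigned multiplicities along linear subspaces occurs as a jump of the multiplier ideals of an arrangement, whose lattice records only the dimensions of the intersections of these subspaces. For inner jumping multiplicities we give counterexamples in dimension $12$ in every positive characteristic.
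\end{abstract}

\maketitle

\section{Introduction}

The jumping numbers of a divisor are the exponents at which its multiplier ideals change (see section \ref{sec review}). Musta\c{t}\u{a} computed the multiplier ideals of a hyperplane arrangement, and asked whether the jumping numbers are determined by the intersection lattice (\cite{Mu}, Question 2.2). His formula reduces the question to the existence of polynomials of a given degree with given multiplicities along the flats. A condition of this kind usually depends on the position of the flats. Over the complex numbers the answer is nevertheless positive. The first proof is due to M. Saito, and Budur \cite{Bu} found a second one, together with formulas for the jumping numbers and the inner jumping multiplicities. Both proofs appear in \cite{BS}. The first uses Hodge theory, and the second uses vanishing theorems.

Multiplier ideals are defined by divisorial valuations, and arrangements have canonical log resolutions over every field. Musta\c{t}\u{a}'s formula, and hence his question, therefore carry over unchanged to positive characteristic. In this article we show that there the answer is negative, for every prime. Moreover, deciding whether a number is a jumping number of an arrangement turns out to contain the general polynomial interpolation problem. We stress that this concerns multiplier ideals, and not test ideals or $F$-jumping numbers.

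Let $k$ be an algebraically closed field of characteristic $p>0$. An {\it arrangement} is the divisor $D$ on $\bA^n_k$ of a product $\prod_{s\in E}\ell_s$ of nonzero linear forms. It is {\it reduced} if no two of the forms are proportional. The {\it combinatorics} of $D$ is the matroid of the family $(\ell_s)$, or equivalently the intersection lattice together with the multiplicities of the hyperplanes. For $c>0$ put
$$\cG(cD)=\cJ((c-\epsilon)D)/\cJ(cD),\qquad 0<\epsilon\ll 1 .$$
Thus $c$ is a jumping number exactly when $\cG(cD)\neq 0$. We write $n_{c,0}(D)$ for the inner jumping multiplicity at the origin.

\begin{thm}\label{thm main}
There are a rational number $c\in(0,1)$ and an algebraic family of reduced arrangements $D_t$ in some $\bA^n_k$, parametrized by an open neighborhood of $0$ in $\bA^1_k$, with the following properties. All $D_t$ have the same combinatorics, and $c$ is a jumping number of $D_t$ if and only if $t=0$. If the $D_t$ are not required to be reduced, one can take $n=6p+12$.
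\end{thm}

This is the simplest case of a universality statement.

\begin{df}
An {\it interpolation problem} consists of a finite-dimensional space $V_0$ of linear forms, nonzero subspaces $A_1,\dots,A_m\subset V_0$, positive integers $m_1,\dots,m_m$, and an integer $e\ge\max m_i$. Its space of solutions is the degree $e$ part $I_e$ of the ideal
$$I=(A_1)^{m_1}\cap\dots\cap (A_m)^{m_m}$$
of the polynomial ring $k[V_0]$. Its {\it type} consists of $\dim V_0$, $e$, the $m_i$, and the dimensions of the spaces $A_R=\sum_{i\in R}A_i$ for $R\subset\{1,\dots,m\}$.
\end{df}

If the $A_i$ define distinct points of a projective space, then $A_R=V_0$ for $|R|\ge2$. In that case the type says nothing about the position of the points.

\begin{thm}\label{thm universal}
For every interpolation problem over $k$ there are

(a) an arrangement $D$ and a rational $c\in(0,1)$ with $\cG(cD)\cong I_e$ and $n_{c,0}(D)=\dim I_e$;

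(b) a reduced arrangement $D'$ and a rational $c'\in(0,1)$ such that $c'$ is a jumping number of $D'$ if and only if $I_e\ne0$.

\noindent The numbers $c,c'$, the ambient dimensions, and the combinatorics of $D$ and $D'$ depend only on $p$ and on the type of the problem.
\end{thm}

In particular, the locus in a family where a given number is a jumping number is locally arbitrary.

\begin{cor}\label{cor loci}
Let $Z$ be a closed subset of a $k$-variety $X$, and let $t_0\in Z$. Over a neighborhood of $t_0$ in $X$ there are a family of reduced arrangements $D_t$ with constant combinatorics and a number $c$ which is a jumping number of $D_t$ exactly for $t\in Z$.
\end{cor}

The dimension in Theorem \ref{thm main} grows with $p$. We do not know whether jumping numbers become combinatorial when $p$ is large compared to the dimension. For the inner jumping multiplicities, large $p$ does not help.

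\begin{thm}\label{thm inner}
For every $p$ there are arrangements $D$, $D'$ in $\bA^{12}_k$, not necessarily reduced, with the same combinatorics, and a rational $c\in(0,1)$ such that $n_{c,0}(D)\neq n_{c,0}(D')$.
\end{thm}

Our starting point is the arrangement of all $\bF_q$-rational lines in $\bP^2$. Cascini and Tanaka (\cite{CT}, Theorem 3.1), using a surface constructed by Langer \cite{La}, showed that it violates Kawamata--Viehweg vanishing. The same lines are used in the counterexamples concerning Lipman's vanishing conjecture in \cite{LV}, Example 5.1. The example of \cite{CT} shows that the proof in \cite{Bu} breaks down in characteristic $p$. It does not show that combinatorial invariance fails, since it involves a single rigid arrangement. For a different property, freeness, a failure of combinatorial invariance over $\bF_{121}$ was recently found by Tsujie \cite{Ts}.

The new ingredient here is a gluing construction. To force a polynomial in a multiplier ideal to vanish along a subspace, one adds hyperplanes through that subspace. This raises the degree in which the jump at the origin takes place. In characteristic zero the degree always rises enough for the position of the subspaces not to matter. We modify the example of \cite{CT} into a block which, when attached to two subspaces, saves a fixed positive amount of degree. Blocks placed along the edges of a graph add up their savings, and enough of them pay for any set of conditions.

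Section \ref{sec review} recalls what we need on multiplier ideals and generic linear forms. Section \ref{sec weighted} reduces the theorems to statements on weighted configurations of subspaces. Section \ref{sec gluing} contains the gluing construction and the proofs of the theorems. Section \ref{sec examples} gives examples.

\section{Review of multiplier ideals, generic linear forms}\label{sec review}

Let $V$ be an $n$-dimensional space of linear forms. Let $k[V]$ be its symmetric algebra, $\bA^n=\operatorname{Spec}k[V]$, and $\fm=(V)$. For a subspace $U\subset V$ and $P\in k[V]$, put
$$\ord_UP=\sup\{j\ |\ P\in (U)^j\},$$
where nonpositive powers of an ideal are the unit ideal. This is a valuation, trivial if $U=0$, and $\ord_U\le\ord_{U'}$ if $U\subset U'$.

\medskip
\noindent{\bf Multiplier ideals.}
For a log resolution $\rho:Y\to\bA^n$ of $D$ and $\lambda>0$, the multiplier ideal is
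$$\cJ(\lambda D)=\rho_*\mathcal O_Y(K_{Y/\bA^n}-\lfloor\lambda\rho^*D\rfloor).$$
A simple normal crossing divisor with coefficients in $[0,1)$ is klt in every characteristic (\cite{Ko}, Corollary 2.11). Hence one gets the same ideal by imposing the corresponding condition along every divisor over $\bA^n$, and the choice of $\rho$ is immaterial.

Let $D$ be the divisor of $\prod_{s\in E}\ell_s$. A {\it flat} will be a nonzero subspace $U\subset V$ spanned by some of the $\ell_s$. Let $s(U)$ be the number of indices $s$ with $\ell_s\in U$.

\begin{prop}[Musta\c{t}\u{a} \cite{Mu}, Teitler \cite{Te}]\label{prop MT}
For $\lambda>0$,
$$\cJ(\lambda D)=\bigcap_{U\text{ flat}}(U)^{\lfloor\lambda s(U)\rfloor-\dim U+1}.$$
\end{prop}

This is stated there in characteristic zero, but the proof in \cite{Te} works over any field. One blows up the proper transforms of the zero sets of the flats, in order of increasing dimension. This gives a log resolution with one divisor for each flat $U$. That divisor has valuation $\ord_U$, coefficient $\dim U-1$ in $K_{Y/\bA^n}$, and coefficient $s(U)$ in $\rho^*D$.

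As in \cite{Bu}, the inner jumping multiplicity is
$$n_{c,0}(D)=\dim_k\frac{\cJ((c-\epsilon)D)}{\cJ((c-\epsilon)D+\delta\{0\})},\qquad 0<\epsilon\ll\delta\ll1 .$$
Suppose that the $\ell_s$ span $V$ and that $e=c|E|-n$ is a nonnegative integer. On the above resolution the origin pulls back to the divisor of the flat $V$. So the denominator is $\cJ((c-\epsilon)D)\cap\fm^{e+1}$, and
\begin{equation}\label{eq inner}
n_{c,0}(D)=\dim_k\cJ((c-\epsilon)D)_e .
\end{equation}

\medskip
\noindent{\bf Generic linear forms.}
Let $(F_i)_{i\in\Lambda}$ be finitely many subspaces of $V$, and let $E=\coprod_{i\in\Lambda}E_i$ be a finite set. For $T\subset\Lambda$ write $F_T=\sum_{i\in T}F_i$ and $E_T=\coprod_{i\in T}E_i$. Choose $\ell_s\in F_i$ for each $s\in E_i$. For $\Sigma\subset E$ let $\rk\Sigma$ be the dimension of the span of the $\ell_s$ with $s\in\Sigma$.

\begin{thm}[Rado \cite{Ra}; see also \cite{Lo}]\label{thm Rado}
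For a general choice of the $\ell_s$, and for all $\Sigma\subset E$,
\begin{equation}\label{eq Rado}
\rk\Sigma=\min_{T\subset\Lambda}\ \bigl(\dim F_T+|\Sigma\setminus E_T|\bigr).
\end{equation}
\end{thm}

The inequality $\le$ holds for every choice. The defect form of Rado's theorem says that, for each $\Sigma$, equality holds for some choice, and equality is an open condition.

\section{Weighted configurations and jumps in multiplier ideals}\label{sec weighted}

\noindent{\bf From subspaces to hyperplanes.}
A {\it weighted configuration} in $V$ is a nonempty finite family $(F_i,w_i)_{i\in\Lambda}$ of nonzero subspaces of $V$ with positive rational weights. For $T\subset\Lambda$ put
$$w(T)=\sum_{i\in T}w_i,\qquad \xi(T)=w(T)-\dim F_T .$$
The {\it ideal of the configuration} is the homogeneous ideal
$$K=\{P\in k[V]\ |\ \ord_{F_T}P\ge\xi(T)\text{ for all }T\}=\bigcap_{T\subset\Lambda}(F_T)^{\lceil\xi(T)\rceil}.$$

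\begin{prop}\label{prop realize}
Let $n\ge2$, and let $e\ge0$ be an integer with $w(\Lambda)\le n+e$. Then there are an arrangement $D$ in $\bA^n$ and a rational $c\in(0,1)$ such that
$$\cJ((c-\epsilon)D)=K\cap\fm^e,\qquad \cJ(cD)=K\cap\fm^{e+1}.$$
In particular $\cG(cD)\cong K_e$. Moreover $n_{c,0}(D)=\dim K_e$, and the following hold.

(a) The number $c$ and the combinatorics of $D$ depend only on $n$, $e$, the weights, and the numbers $\dim F_T$.

(b) If $\dim F_i\ge2$ for all $i$, then $D$ is reduced.

(c) Suppose the $F_i$ vary algebraically with a point $t$ of a variety, with the weights and all $\dim F_T$ constant. Then, near any given point, the arrangements can be chosen to form an algebraic family.
\end{prop}

\begin{proof}
Put $w_i'=(1-\delta)w_i$, where $\delta>0$ is rational and so small that
\begin{equation}\label{eq perturb}
\lceil w(T)\rceil-1<w'(T)<\lceil w(T)\rceil\qquad\text{for all }\emptyset\ne T\subset\Lambda .
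\end{equation}
Let $\Lambda^+=\Lambda\cup\{\infty\}$, with $F_\infty=V$ and $w'_\infty=n+e-w'(\Lambda)>0$. Choose an integer $N\ge2$ such that $Nw'_i$ is an integer $\ge n$ for all $i\in\Lambda^+$. Take sets $E_i$ with $Nw_i'$ elements, and forms $\ell_s\in F_i$ for $s\in E_i$, such that (\ref{eq Rado}) holds for the family indexed by $\Lambda^+$. Let $D$ be the divisor of their product, and let $c=1/N$. Statements (a) and (b) follow from (\ref{eq Rado}).

We claim that for $0<\lambda<1$,
\begin{equation}\label{eq J}
\cJ(\lambda D)=\bigcap_{\emptyset\neq T\subset\Lambda^+}(F_T)^{\lfloor\lambda|E_T|\rfloor-\dim F_T+1}.
\end{equation}
Since $|E_i|\ge n$, the forms indexed by $E_i$ span $F_i$. So each $F_T$ is a flat with $s(F_T)\ge|E_T|$, and Proposition \ref{prop MT} gives the inclusion $\subset$.

For the other inclusion, let $U$ be a flat and $\Sigma=\{s\ |\ \ell_s\in U\}$. Let $T$ attain the minimum in (\ref{eq Rado}). Then $U$ lies in the sum of $F_T$ and the span of the forms indexed by $\Sigma\setminus E_T$. This sum has dimension at most $\dim U$, so it equals $U$. Hence $F_T\subset U$. Also $|\Sigma|\le|E_T|+|\Sigma\setminus E_T|$, so
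$$\lambda s(U)-\dim U\le\lambda|E_T|-\dim F_T-(1-\lambda)|\Sigma\setminus E_T| .$$
If $T=\emptyset$, the right-hand side is negative and $U$ imposes no condition in Proposition \ref{prop MT}. Otherwise the condition imposed by $U$ follows from the one imposed by $T$ in (\ref{eq J}). This proves the claim.

Now take $\lambda=c-\epsilon$ or $\lambda=c$, and note that $c|E_T|=w'(T)$. For $\emptyset\ne T\subset\Lambda$, the exponent in (\ref{eq J}) is $\lceil\xi(T)\rceil$ in both cases, by (\ref{eq perturb}). The sets $T$ containing $\infty$ all have $F_T=V$, and among them $T=\Lambda^+$ has the largest exponent. That exponent is $e$ for $\lambda=c-\epsilon$ and $e+1$ for $\lambda=c$. This gives the two multiplier ideals, and (\ref{eq inner}) gives $n_{c,0}(D)$.

For (c), choose the forms $\ell_s$ at the given point and extend them to local sections of the vector bundles $F_i$. Each $\rk\Sigma$ is lower semicontinuous in $t$. It is bounded above by the right-hand side of (\ref{eq Rado}), which is constant. So (\ref{eq Rado}) holds on a neighborhood, and this is the only property of the forms that was used.
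\end{proof}

\noindent{\bf The reduced case.}
One-dimensional subspaces can be removed at the cost of new variables. Let $\Lambda_1$ be the set of $i$ with $\dim F_i=1$. Put $\widetilde V=V\oplus\bigoplus_{i\in\Lambda_1}ky_i$. For $i\in\Lambda_1$ replace $(F_i,w_i)$ by $(F_i\oplus ky_i,\ w_i+1)$, and keep the other members. Denote the new configuration by $(\widetilde F_i,\widetilde w_i)$ and its ideal by $\widetilde K$.

\begin{lem}\label{lem reduced}
We have $\widetilde w(\Lambda)-\dim\widetilde V=w(\Lambda)-\dim V$. For every $e$, $\widetilde K_e\neq0$ if and only if $K_e\ne0$.
\end{lem}

\begin{proof}
The first statement is clear. We have $\widetilde F_T=F_T\oplus\bigoplus_{i\in T\cap\Lambda_1}ky_i$, so the numbers $\xi(T)$ are unchanged. Hence $K\subset\widetilde K$.

For $i\in\Lambda_1$ let $f_i$ span $F_i$. The substitution $y_i\mapsto f_i$ maps $\widetilde F_T$ into $F_T$, and therefore maps $\widetilde K_e$ into $K_e$. The ideal $\widetilde K$ is homogeneous with respect to each $y_i$. So if $\widetilde K_e\ne0$, it contains an element $P\prod y_i^{a_i}$ with $0\ne P\in k[V]$. The image $P\prod f_i^{a_i}$ of this element is nonzero.
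\end{proof}

\section{Gluing finite projective planes}\label{sec gluing}

\noindent{\bf Blocks.}
Let $q$ be a power of $p$, and let $\nu$ be an integer with $0\le\nu\le q-2$. Put
$$\theta=\frac{\nu+2}{q+1},\qquad d=(\nu+2)q-2,\qquad \mu=1-\theta-(q^2-q)\sigma,$$
where $\sigma>0$ is a rational number small enough that $\mu>0$.

Let $W$ be the span of the coordinates $x,y,z$ of $\bP^2$. We call a point or line of $\bP^2$ {\it rational} if it is defined over $\bF_q$, and we identify a line with the span of its equation in $W$. Mark the points $a=(1:0:0)$ and $b=(0:1:0)$. Of the $q^2+q+1$ rational lines, $q^2-q$ contain neither $a$ nor $b$. Give these the weight $\theta+\sigma$, and give the others the weight $\theta$. This weighted configuration in $W$ is the {\it block}.

Every line has weight less than $1$. The lines through $a$ have total weight exactly $\nu+2$, and so do the lines through $b$. Any other rational point lies on $q-1$ or $q$ lines of weight $\theta+\sigma$, and $q\sigma<1$. So the lines through it have total weight strictly between $\nu+2$ and $\nu+3$. The total weight of all the lines is
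\begin{equation}\label{eq total}
(q^2+q+1)\theta+(q^2-q)\sigma=d+3-\mu .
\end{equation}
It follows that the ideal $L$ of the block is spanned by the forms of degree $\ge d$ with multiplicity $\ge\nu$ at $a$ and $b$, and multiplicity $\ge\nu+1$ at the other rational points. Let $M=L_d$.

The next lemma says that the two marked points do not impose independent conditions on $M$. For $\nu=q-2$ and $\sigma=0$, the weights are those of \cite{CT}, Theorem 3.1.

\begin{lem}\label{lem block}
(a) If $\nu=q-2$, then $M=kg$, where $g$ has multiplicity exactly $\nu$ at $a$ and at $b$.

(b) If $\nu=0$, then $M=M^0\oplus kg$, where all elements of $M^0$ vanish at both $a$ and $b$, and $g$ vanishes at neither.
\end{lem}

\begin{proof}
(a) Let $h$ be the product of the equations of the $q^2-q$ rational lines avoiding $a$ and $b$. Let $P\in M$. On each of these lines $P$ has at least $(q+1)(q-1)>d=q^2-2$ zeros, counted with multiplicity. So $h$ divides $P$. The quotient has degree $q-2$, and multiplicity $\ge q-2$ at both $a$ and $b$. It therefore involves neither $x$ nor $y$, and $P$ is a multiple of $g=z^{q-2}h$.

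Conversely, $h$ has multiplicity $\ge q-1$ at every rational point other than $a$ and $b$. Thus $g\in M$, and $g$ has multiplicity $q-2$ at $a$ and $b$.

(b) Here $d=2(q-1)$. A form of degree $d$ takes the same value at all representatives in $\bF_q^3$ of a rational point. Every monomial of degree $d$ has an exponent less than $q-1$, so its sum over $\bF_q^3$ is zero, as in the proof of the Chevalley--Warning theorem. Hence $P(a)+P(b)=0$ for all $P\in M$. It remains to note that
$$g=(x^{q-1}-y^{q-1})(x^{q-1}+y^{q-1}-z^{q-1})$$
vanishes at all rational points except $a$ and $b$.
\end{proof}

\noindent{\bf Gluing along a graph.}
Fix $q$ and $\nu$, and an interpolation problem $(V_0,A_i,m_i,e)$ with $m\ge2$. Let $\Gamma$ be a graph on the vertices $1,\dots,m$, with multiple edges allowed and without loops. We identify $\Gamma$ with its set of edges. Let $v(i)$ be the number of edges at the vertex $i$, and let $\Gamma(R)$ be the set of edges with both ends in $R$. For $R\ne\emptyset$ put
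$$\Delta(R)=\sum_{i\in R}(\dim A_i+m_i-1)-\dim A_R-\max_{i\in R}m_i .$$
We call $\Gamma$ {\it admissible} if
\begin{equation}\label{eq admissible}
\Delta(R)<(1-\theta)\,|\Gamma(R)|\qquad\text{whenever }|R|\ge2 .
\end{equation}
Assume this. We can then choose $\sigma$, and a rational $\eta$ with $0<\eta\le\mu$, so small that
\begin{equation}\label{eq budget}
\Delta(R)+\eta|R|\le\mu\,|\Gamma(R)|\qquad\text{for all }R\ne\emptyset .
\end{equation}
For $|R|=1$ this holds because $\Delta(R)=-1$.

For each edge $\gamma$ take a copy of the block, in its own space of variables $W_\gamma$. Denote the corresponding copies of $L$, $M$, $M^0$, $g$ by $L_\gamma$, $M_\gamma$, $M_\gamma^0$, $g_\gamma$. Assign the point $a$ to one end of $\gamma$ and the point $b$ to the other. For an end $i$ of $\gamma$, let $B_{\gamma,i}\subset W_\gamma$ be the two-dimensional space of linear forms vanishing at the point assigned to $i$. Set
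$$V=V_0\oplus\bigoplus_{\gamma\in\Gamma}W_\gamma,\qquad F_i=A_i\oplus\bigoplus_{\gamma\ni i}B_{\gamma,i},\qquad w_i=\dim A_i+m_i-1+\eta .$$
The {\it glued configuration} in $V$ consists of the weighted lines of all the blocks, together with $(F_1,w_1),\dots,(F_m,w_m)$. Let $\Lambda$ be its index set and $K$ its ideal. Put
$$e^*=e+d\,|\Gamma| .$$

A subset $T\subset\Lambda$ consists of a set $R$ of vertices and a set $T_\gamma$ of lines for each edge. We have
\begin{equation}\label{eq FT}
F_T=A_R\oplus\bigoplus_\gamma U_\gamma,\qquad \xi(T)=w(R)-\dim A_R+\sum_\gamma\xi_\gamma .
\end{equation}
Here $U_\gamma\subset W_\gamma$ is spanned by $T_\gamma$ and the $B_{\gamma,i}$ with $i\in R$, and $\xi_\gamma=w(T_\gamma)-\dim U_\gamma$. In particular $K$ is multigraded by the degrees in $V_0$ and in each $W_\gamma$. Also, the numbers $\dim F_T$ depend on the $A_i$ only through the type of the problem.

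\begin{lem}\label{lem glue}
With the notation as above:

(a) $w(\Lambda)\le\dim V+e^*$.

(b) $K\subset L_\gamma\cdot k[V]$ for each edge $\gamma$, and $K\subset(F_i)^{m_i+\nu v(i)}$ for each vertex $i$.

(c) Every $h\in M_\gamma$ satisfies $\ord_{U_\gamma}h\ge\xi_\gamma$. If $U_\gamma=W_\gamma$, then $\ord_{U_\gamma}h\ge\xi_\gamma+\mu$.

(d) Let $P=P_0\prod_\gamma h_\gamma$ with $P_0\in k[V_0]$ and $h_\gamma\in M_\gamma$. If $R=\emptyset$, or if $\ord_{A_R}P_0\ge\max_{i\in R}m_i$, then $\ord_{F_T}P\ge\xi(T)$. In particular $P\in K$ if $P_0\in I$.
\end{lem}

\begin{proof}
For $R\neq\emptyset$, inequality (\ref{eq budget}) says that
\begin{equation}\label{eq budget2}
w(R)-\dim A_R\le\max_{i\in R}m_i+\mu\,|\Gamma(R)| .
\end{equation}

(a) Apply (\ref{eq budget2}) to the set of all vertices and use (\ref{eq total}). This gives
$$w(\Lambda)-\dim V\le e+\mu|\Gamma|+(d-\mu)|\Gamma|=e^*.$$

(b) The first inclusion comes from the subsets $T$ contained in one block. For the second, let $T$ consist of $i$ and, for each edge at $i$, all rational lines through the point assigned to $i$. Then $F_T=F_i$ and $\xi(T)=m_i-1+\eta+\nu v(i)$.

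(c) Let $\overline T$ be the set of all lines of the block whose equations lie in $U_\gamma$. It contains $T_\gamma$ and spans $U_\gamma$. Since $h\in L_\gamma$, we get $\ord_{U_\gamma}h\ge w(\overline T)-\dim U_\gamma\ge\xi_\gamma$. If $U_\gamma=W_\gamma$, then $\ord_{U_\gamma}h\ge d$, while $\xi_\gamma\le d-\mu$ by (\ref{eq total}).

(d) If both ends of $\gamma$ lie in $R$, then $U_\gamma=W_\gamma$, because $a\ne b$. So (c) gives
$$\ord_{F_T}P\ge\ord_{A_R}P_0+\mu\,|\Gamma(R)|+\sum_\gamma\xi_\gamma .$$
The first assertion now follows from (\ref{eq FT}) and (\ref{eq budget2}). If $P_0\in I$, then $\ord_{A_R}P_0\ge\ord_{A_i}P_0\ge m_i$ for all $i\in R$, so it applies to every $T$.
\end{proof}

\begin{prop}\label{prop glue}
Let $\nu=q-2$ and let $\Gamma$ be admissible. Assume:

\smallskip
$(*)$ For $1\le u\le e$, and for every set $R$ obtained by omitting at most $2u$ vertices, the ideal $\bigcap_{i\in R}(A_i)^{m_i}$ of $k[V_0]$ contains no nonzero form of degree $e-u$.

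\smallskip
\noindent Then $K_{e^*}=I_e\cdot\prod_\gamma g_\gamma$.
\end{prop}

\begin{proof}
The inclusion $\supset$ is Lemma \ref{lem glue}(d). For the other, it suffices to consider a nonzero multihomogeneous $P\in K_{e^*}$. Let $e-u$ be its degree in $V_0$, and $d_\gamma$ its degree in $W_\gamma$. By Lemma \ref{lem glue}(b), $d_\gamma\ge d$ for all $\gamma$. Since $\sum_\gamma(d_\gamma-d)=u$, we have $0\le u\le e$, and at most $u$ edges have $d_\gamma>d$. Let $R$ be the set of vertices lying on none of these edges. It omits at most $2u$ vertices.

Let $i\in R$. For each edge $\gamma$ at $i$, the polynomial $P$ lies in $L_\gamma\cdot k[V]$ and has degree $d$ in $W_\gamma$. By Lemma \ref{lem block}(a),
$$P=Q\prod_{\gamma\ni i}g_\gamma,$$
where $Q$ does not involve the variables of these edges. Moreover
$$\ord_{F_i}P=\ord_{A_i}Q+\nu v(i).$$
Lemma \ref{lem glue}(b) now gives $\ord_{A_i}Q\ge m_i$, and so $P\in(A_i)^{m_i}$.

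Write $P$ as a polynomial in the variables of the blocks, with coefficients in $k[V_0]$. We have shown that these coefficients are forms of degree $e-u$ in $\bigcap_{i\in R}(A_i)^{m_i}$. By $(*)$, $u=0$. Then all $d_\gamma$ equal $d$, the set $R$ contains every vertex, and $P=P_0\prod_\gamma g_\gamma$ with $P_0\in I_e$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm universal}.}
Add to the interpolation problem $2e+1$ further conditions, each with subspace $V_0$ and multiplicity $e$. This does not change $I_e$. Condition $(*)$ now holds, since every set $R$ occurring in it contains one of the new vertices.

Take $q=p$ and $\nu=p-2$, so that $1-\theta=1/(p+1)$. Join every two vertices by the same number of edges. If this number is large enough, depending only on $p$ and the type, then $\Gamma$ is admissible. Proposition \ref{prop glue} gives $K_{e^*}\cong I_e$. By Lemma \ref{lem glue}(a), Proposition \ref{prop realize} applies to the glued configuration in degree $e^*$. This proves (a). To prove (b), apply Lemma \ref{lem reduced} first, and then Proposition \ref{prop realize}.

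The weights and, by (\ref{eq FT}), the numbers $\dim F_T$ and $\dim\widetilde F_T$ depend only on $p$ and the type. So the last assertion follows from Proposition \ref{prop realize}(a). \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm main}.}
Let $\dim V_0=3$, and let $A_1,A_2,A_3$ be the spaces of linear forms vanishing at the points
$$(1:0:0),\qquad(0:1:0),\qquad(1:1:t).$$
Let $m_1=m_2=m_3=e=1$. The type does not depend on $t$, and $I_1\neq0$ if and only if $t=0$. Condition $(*)$ holds, since a nonzero constant vanishes at no point. We have
\begin{equation}\label{eq three}
\Delta(R)=0\ \text{ for }|R|=2,\qquad\Delta(R)=2\ \text{ for }|R|=3 .
\end{equation}

Take $q=p$ and $\nu=p-2$. Let $\Gamma$ be a triangle whose sides have multiplicities $1$, $1$ and $2p+1$. It is admissible because $2<(2p+3)/(p+1)$. We have $\dim V=3+3(2p+3)=6p+12$, and $K_{e^*}\cong I_1$ by Proposition \ref{prop glue}. Lemma \ref{lem glue}(a) and Proposition \ref{prop realize}, with part (c) applied at $t=0$, give the required family in $\bA^{6p+12}$. Applying Lemma \ref{lem reduced} first gives a family of reduced arrangements, in dimension $6p+12+(2p+3)(p^2+p+1)$. \hfill$\Box$

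\medskip
\noindent{\bf Proof of Corollary \ref{cor loci}.}
Let $f_1,\dots,f_r$ be equations of $Z$ near $t_0$, and let $\lambda_1,\dots,\lambda_r$ be distinct nonzero elements of $k$. The points $(1:0:0)$, $(0:1:0)$ and $(1:\lambda_j:f_j(t))$, for $1\le j\le r$, are distinct for all $t$. They lie on a line exactly when $t\in Z$. Apply the construction of Theorem \ref{thm universal}(b), with $e$ and all $m_i$ equal to $1$, and use Proposition \ref{prop realize}(c). \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm inner}.}
Let $A_1,A_2,A_3$ again define three distinct points of $\bP^2$, with $m_i=e=1$. This time let $q\ge7$ be a power of $p$, let $\nu=0$, and let $\Gamma$ be a triangle with simple edges. Then $1-\theta=(q-1)/(q+1)>2/3$, so $\Gamma$ is admissible by (\ref{eq three}). We have $\dim V=12$ and $e^*=1+3d$. By Lemma \ref{lem glue}(a) and Proposition \ref{prop realize}, it suffices to show that
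$$\dim K_{e^*}-\dim I_1$$
does not depend on the three points. One then compares a collinear triple with a non-collinear one.

By Lemma \ref{lem glue}(b), $K_{e^*}=K'\oplus K''$, where $K''$ has degree $0$ in $V_0$ and
$$K'\subset H:=V_0\otimes\bigotimes_\gamma M_\gamma .$$
By (\ref{eq FT}), the conditions defining $K''$ involve only the spaces $U_\gamma$ and the numbers $\xi(T)$. So $K''$ does not depend on the points.

We claim that $K'=H\cap(F_1)\cap(F_2)\cap(F_3)$. The inclusion $\subset$ is Lemma \ref{lem glue}(b). Let $P$ lie in the right-hand side, and let $T\subset\Lambda$. If $R=\emptyset$, or if $|R|\ge2$ and hence $A_R=V_0$, then $\ord_{F_T}P\ge\xi(T)$ by Lemma \ref{lem glue}(d). So let $R=\{i\}$, in which case $\xi(T)=\eta+\sum_\gamma\xi_\gamma$. If $U_\gamma=W_\gamma$ for some $\gamma$, the inequality follows from Lemma \ref{lem glue}(c), since $\eta\le\mu$.

Otherwise, the two edges $\gamma$ at $i$ have $U_\gamma=B_{\gamma,i}$ and $\xi_\gamma\le0$. Let $\beta$ be the edge opposite to $i$. Then $F_T=F_i\oplus U_\beta$ and $\xi(T)\le\eta+\xi_\beta$. Write $P=\sum_jP_jh_j$, where the $h_j$ form a basis of $M_\beta$ and the $P_j$ do not involve $W_\beta$. Since $P\in(F_i)$, each $P_j$ lies in $(F_i)$. Hence $\ord_{F_T}P\ge1+\xi_\beta\ge\xi(T)$. This proves the claim.

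On $H$, reduction modulo $(F_i)$ amounts to evaluating the factor $V_0$ at the $i$-th point, and the factors of the two edges at $i$ at the points assigned to $i$. The result lies in $M_\beta$, with $\beta$ opposite to $i$. Thus $K'$ is the kernel of a linear map
$$\phi:H\longrightarrow\bigoplus_\beta M_\beta .$$
The decompositions $M_\gamma=M^0_\gamma\oplus kg_\gamma$ of Lemma \ref{lem block}(b) split $H$ into eight summands. Those with at least two factors $M^0_\gamma$ are killed by $\phi$. The summand whose only such factor is $M^0_\beta$ is mapped onto $M^0_\beta$. The remaining summand, $V_0\cdot\prod g_\gamma$, is mapped into $\bigoplus kg_\beta$. On it, $\phi$ is the evaluation of linear forms at the three points, up to nonzero scalars, and so has rank $3-\dim I_1$. Therefore
$$\dim K'=\dim H-3\dim M^0-3+\dim I_1,$$
as required. \hfill$\Box$

\section{Examples}\label{sec examples}

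\noindent(a) Let $D$ be the reduced arrangement in $\bA^3$ of all $q^2+q+1$ planes through the origin defined over $\bF_q$. Let $c=(q^2+1)/(q^2+q+1)$. The formula valid for complex arrangements (\cite{BS}, Theorem 3) would give
$$n_{c,0}(D)=\binom{q^2}{2}-(q^2+q+1)\binom q2=-\binom q2 .$$
This negative number is the Euler characteristic computed in the proof of \cite{CT}, Theorem 3.1. The true value is the dimension of the space of forms of degree $q^2-2$ with multiplicity $\ge q-1$ at all rational points. It is $0$, by Lemma \ref{lem block}(a).

\medskip
\noindent(b) We spell out Theorem \ref{thm main} for $p=2$. The block is the Fano plane. One can take $\sigma=\eta=1/60$, so that $\mu=3/10$. The lines $x+y$ and $x+y+z$ have weight $41/60$, and the other five lines have weight $2/3$. The conic
$$g=(x+y)(x+y+z)$$
is the only one through the five unmarked rational points.

There are seven blocks, and the three subspaces $F_i$ have weight $121/60$. Thus $\dim V=24$ and $e^*=15$, and the total weight is $779/20<24+15$. For $t=0$, let $\ell\in V_0$ be the equation of the line through the three points. Then $\cG(cD_0)$ is spanned by the class of
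$$\ell\cdot\prod_{\gamma=1}^7(x_\gamma+y_\gamma)(x_\gamma+y_\gamma+z_\gamma),$$
while $\cG(cD_t)=0$ for $t\ne0$. The corresponding reduced arrangements lie in $\bA^{73}$.

\medskip
\noindent(c) Apply Theorem \ref{thm universal} to plane curves of degree $e$ through $\binom{e+2}2$ distinct points. The resulting arrangements all have the same combinatorics. The dimension of $\cG(cD)$ is $0$ if the points are general, and $\binom{e+1}2$ if they are collinear. So a number which is not a jumping number for one realization of a lattice can have arbitrarily large multiplicity for another. In the same way, for fixed degree and multiplicities, the dimension of the linear system attached to any configuration of fat points is the inner jumping multiplicity of a realization of one fixed lattice with multiplicities.

\end{document}
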